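# A short proof of the Chen–Wu loop space retraction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a smash product of 2-local two-cell complexes, and let $d$ be the sum of the dimensions of the cells of the factors. Chen and Wu proved that $\Omega\Sigma^{1+kd}Y$ is a retract of $\Omega\Sigma Y$ when $2k+1$ is a power of $3$. We give a short direct proof that works for every $k\ge1$ and uses no idempotents or loop space decomposition theorems. The same calculation shows that all these retracts split off simultaneously.

## 1. Introduction

Homology has $\mathbb F_2$ coefficients unless stated otherwise. Let $X_1,\dots,X_n$, with $n\geq 1$, be path-connected 2-local CW complexes of finite type. Suppose that $\widetilde H_*(X_i)$ has a basis $u_i,v_i$ with $|u_i|<|v_i|$. Put

$$Y=X_1\wedge\dots\wedge X_n,\qquad d=\sum_{i=1}^n\bigl(|u_i|+|v_i|\bigr).$$

The $X_i$ need not be suspensions or simply connected. Finite type is the standing assumption of [CW, §2], and it cannot be dropped (see §6).

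**Theorem A.** *For every $k\ge1$, the space $\Omega\Sigma^{1+kd}Y$ is a homotopy retract of $\Omega\Sigma Y$.*

The case $k=(3^j-1)/2$ is the main theorem of Chen and Wu [CW, Theorem 1.1]. As they observe, such retractions make the stable homotopy groups of $\Sigma Y$ summands of its unstable ones. Indeed, if $Y$ is $(m-1)$-connected and $i\le kd+2m$, then Theorem A and Freudenthal's theorem show that $\pi_i^s(\Sigma Y)$ is a summand of $\pi_{i+kd}(\Sigma Y)$.

**Theorem B.** *There is a space $C$ such that*

$$\Omega\Sigma Y\simeq C\times\prod_{k\ge1}\Omega\Sigma^{1+kd}Y,$$

*where the infinite product is the weak product.*

### Previous results

Wu [W] used Samelson products and James–Hopf maps to decompose $\Omega\Sigma X$ when $X$ is a suspension. Selick and Wu developed this into a theory of natural decompositions [SW1] and extended it to non-suspensions [SW2].

Beben and Wu [BW] deduced retractions like those of Theorem A at odd primes. For certain two-cell complexes at primes $p\ge5$ they also obtained products, over sets of $k$ for which the numbers $2k+1$ are prime to $p$ and none divides another.

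Chen and Wu treated the prime $2$. Besides the theorem above, they obtained a product decomposition for $n=1$ [CW, Theorem 1.3]. It is stated with $k$ running over the odd primes, while its proof has $2k+1$ running over the odd primes. Theorem B contains both versions. Related later results are due to Zhu and Pan [ZP] and to Huang and Wu [HW].

The only earlier proof of [CW, Theorem 1.1] that I know is the original one. It has four steps:

1. Form the mapping telescopes $\widetilde L_3$ of the Dynkin–Specht–Wever idempotent, and identify each $\widetilde L_3(X_i)$.
2. Split $\Sigma^{1+d}Y$ off $\widetilde L_3(Y)$ by a term-by-term tensor calculation.
3. Split $\Omega\widetilde L_3(Y)$ off $\Omega\Sigma Y$ by quoting the Selick–Wu decomposition.
4. Iterate.

### What is new

We replace these steps by two explicit maps and one short calculation, Lemma 4. The point is that $Y$ is self-dual through *unstable* maps $S^d\to Y\wedge Y$ and $Y\wedge Y\to S^d$. The first gives the inclusion and the second gives the retraction. Self-duality passes to smash products, so general $n$ and $k$ cost no more than $n=k=1$.

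As far as I know, Theorem B is new, as is Theorem A for $n>1$ and general $k$.

Several ideas come from earlier work, although everything needed is proved here. For $n=1$, the map $\sigma$ and the elements $p_k(x)$ below appear in [CW]. Composing James–Hopf maps with Samelson products is the method of [W], and the induction in Lemma 4 is an elementary homological variant of the multiplicativity theorem there. Passing to leading terms to handle non-suspensions follows [SW2].

### Standard facts used

**(J)** For a connected pointed CW complex $K$, the free topological monoid $JK$ is equivalent to $\Omega\Sigma K$ as an H-space, and $H_*(JK)$ is the tensor algebra on $\widetilde H_*(K)$. These are the theorems of James and Bott–Samelson; see [H, 3C.8 and 4J.1].

**(W)** A mod 2 homology isomorphism between simply connected CW complexes of finite type is a homotopy equivalence after localization at $2$.

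In §§2–5 each $X_i$ is an actual two-cell complex $S^{|u_i|}\cup e^{|v_i|}$, and we localize at the end. The routine reduction to this case is in §6.

## 2. Self-duality

The vector space $V=\widetilde H_*(Y)$ has a basis $\mathcal B$ consisting of the $2^n$ tensors $s_1\otimes\dots\otimes s_n$ with $s_i\in\{u_i,v_i\}$. For $s\in\mathcal B$, define $\bar s$ by interchanging $u_i$ and $v_i$ in every position. Set

$$\alpha=\sum_{s\in\mathcal B}s\otimes\bar s .$$

**Lemma 1.** *There are maps $\sigma\colon S^d\to Y\wedge Y$ and $\varepsilon\colon Y\wedge Y\to S^d$ such that $\sigma_*[S^d]=\alpha$ and, for $s,t\in\mathcal B$,*

$$\varepsilon_*(\bar s\otimes t)=\begin{cases}1&\text{if }s=t,\\0&\text{otherwise.}\end{cases}$$

*Proof.* It suffices to treat $n=1$, since we can then smash together the maps for the $X_i$ and reorder the factors. So let $Y=S^a\cup_f e^b$ with $1\le a<b$ and $d=a+b$. The cells of $Y\wedge Y$ have dimensions $2a,d,d,2b$. Recall that composing a suspension class with a map of degree $-1$, on either side, changes its sign.

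The two $d$-cells are attached to $S^{2a}$ by $f\wedge1$ and $1\wedge f$, each of which is $\pm\Sigma^af$. Hence the sum or the difference of their characteristic maps in $\pi_d(Y\wedge Y,S^{2a})$ has zero boundary. It therefore lifts to a class $\sigma\in\pi_d(Y\wedge Y)$, whose mod 2 Hurewicz image is $u\otimes v+v\otimes u$.

Dually, write $(Y\wedge Y)/S^{2a}=(S^d\vee S^d)\cup_h e^{2b}$. Since $2b-1<2d-1$,

$$\pi_{2b-1}(S^d\vee S^d)=\pi_{2b-1}(S^d)\oplus\pi_{2b-1}(S^d).$$

The components of $h$ are the attaching maps of the quotients $Y\wedge S^b$ and $S^b\wedge Y$, each of which is $\pm\Sigma^bf$. Hence a map $S^d\vee S^d\to S^d$ of degrees $(1,1)$ or $(1,-1)$ kills $h$ and extends over the top cell. This gives $\varepsilon$. It takes the value $1$ on $u\otimes v$ and $v\otimes u$, and it vanishes on $u\otimes u$ and $v\otimes v$ for degree reasons. ∎

## 3. The two maps

Fix $k\ge1$, and put $q=2k+1$ and $Z=Y\wedge S^{kd}$. We identify $\widetilde H_*(Z)$ with $V$, ignoring the shift in degree. By (J), both $H_*(JY)$ and $H_*(JZ)$ are then the tensor algebra $T=T(V)$.

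A *word of length $m$* is a product $x_1\cdots x_m$ of elements of $V$. Let $I^m$ be the span of the words of length at least $m$, and let $I=I^1$. Write $[z,w]=zw+wz$.

### The inclusion

Let $\omega_1\colon Y\to JY$ be the inclusion. Let $\omega_{j+1}\colon Y^{\wedge j}\wedge Y\to JY$ be the Samelson product, that is, the commutator, of $\omega_j$ and $\omega_1$. Define $F\colon JZ\to JY$ to be the monoid map extending

$$Z\xrightarrow{\ 1\wedge\sigma^{\wedge k}\ }Y^{\wedge q}\xrightarrow{\ \omega_q\ }JY .$$

For $x\in V$ put $p_0(x)=x$ and $p_{j+1}(x)=[p_j(x),\alpha]$. Thus $p_k(x)\in V^{\otimes q}$.

**Lemma 2.** $F_*(x_1\cdots x_m)\equiv p_k(x_1)\cdots p_k(x_m)\pmod{I^{qm+1}}$.

*Proof.* We first check that

$$\omega_{j*}(x_1\otimes\dots\otimes x_j)\equiv[\dots[[x_1,x_2],x_3],\dots,x_j]\pmod{I^{j+1}}.\tag{1}$$

On $Y^{\wedge j}\times Y$, the definition of the commutator gives $\omega_j\cdot\omega_1\simeq\omega_{j+1}\cdot\omega_1\cdot\omega_j$. Evaluating on $z\otimes x$, with $z\in V^{\otimes j}$ and $x\in V$ homogeneous, gives

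$$\omega_{j*}(z)\,x=x\,\omega_{j*}(z)+(\omega_{j+1})_*(z\otimes x)+\sum_i(\omega_{j+1})_*(c_i)\,t_i .$$

Here each $t_i$ lies in $I$, and each $c_i\in V^{\otimes(j+1)}$ has lower degree than $z\otimes x$. Use induction on $j$ and, for fixed $j$, on degree. The last sum then lies in $I^{j+2}$, which proves (1).

For any $z\in T$, the symmetry $s\leftrightarrow\bar s$ gives

$$\sum_{s}[[z,s],\bar s]=\sum_s\bigl(zs\bar s+sz\bar s+\bar szs+\bar ssz\bigr)=[z,\alpha].$$

Hence $F_*(x)=\omega_{q*}(x\otimes\alpha^{\otimes k})\equiv p_k(x)\pmod{I^{q+1}}$. The lemma follows because $F_*$ is multiplicative. ∎

### The retraction

Let $g=1\wedge\varepsilon^{\wedge k}\colon Y^{\wedge q}\to Z$. Define $R\colon JY\to JZ$ by the James–Hopf formula

$$R(y_1\cdots y_N)=\prod_{S=\{i_1<\dots<i_q\}}g(y_{i_1}\wedge\dots\wedge y_{i_q}).$$

The product runs over the $q$-element subsets of $\{1,\dots,N\}$ in lexicographic order, comparing $i_1$ first. Inserting a base point into $y_1\cdots y_N$ only inserts trivial factors, so $R$ is well defined and continuous.

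Let $r\colon T\to V$ be $g_*$ on words of length $q$, and zero on words of other lengths. Define a linear map $\rho\colon T\to T$ by $\rho(1)=1$ and

$$\rho(x_1\cdots x_N)=\sum r(x_{S_1})\cdots r(x_{S_m}).$$

The sum runs over the partitions of $\{1,\dots,N\}$ into $q$-element blocks, listed so that $\min S_1<\dots<\min S_m$, and $x_S$ is the subword in the positions $S$. The sum is zero unless $q$ divides $N$.

**Lemma 3.** *If $w$ is a word of length $N$, then $R_*(w)-\rho(w)$ is a sum of words of length greater than $N/q$.*

*Proof.* The word $w=x_1\cdots x_N$ is the image of $x_1\times\dots\times x_N\in H_*(Y^N)$. On $Y^N$, the map $R$ uses diagonals to supply a copy of the $i$th coordinate to every $S$ containing $i$. It then applies $g$ for each $S$ and multiplies the results.

Expand the diagonals in homology. In each term, every $x_i$ supplies a class of positive degree to at least one $S$. The factor indexed by $S$ is $1$ if it receives no class of positive degree, and lies in $V$ if it receives $q$ of them. Otherwise it is zero, because $g$ is defined on the smash product.

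A nonzero term of length $m$ therefore has $qm\ge N$. Equality holds exactly when every $x_i$ goes undivided to a single $S$. These terms make up $\rho(w)$. ∎

## 4. Proof of Theorem A

**Lemma 4.** *For all $z\in T$ and $x\in V$,*

$$\rho\bigl(z\,p_k(x)\bigr)=\rho(z)\,x\qquad\text{and}\qquad\rho(z\alpha)=0.$$

*Proof.* Since $\varepsilon_*(\alpha)=2^n=0$, we have $r(T\alpha)=0$. Also $p_k(x)\equiv\alpha^kx\pmod{T\alpha}$. By Lemma 1,

$$\rho(p_k(x))=r(\alpha^kx)=\sum_{s_1,\dots,s_k\in\mathcal B}s_1\,\varepsilon_*(\bar s_1\otimes s_2)\cdots\varepsilon_*(\bar s_k\otimes x)=x.$$

Moreover $\rho(\alpha)=0$, because $q$ does not divide $2$. So it suffices to prove

$$\rho(zp)=\rho(z)\rho(p)\qquad\text{for }p=p_k(x)\text{ and for }p=\alpha.\tag{2}$$

In both cases $r(Ip)=0$. For $p=\alpha$ this was just shown, and for $p=p_k(x)$ the words are too long.

Let $\delta\colon T\to T\otimes T$ be the algebra map with $\delta(y)=y\otimes1+1\otimes y$ for $y\in V$. (It need not be the coproduct of $H_*(JY)$.) It sends a word $w$ to the sum $\sum w'\otimes w''$ over all ordered pairs of complementary subwords. Separating the first block in the definition of $\rho$ gives

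$$\rho(yw)=\sum r(yw')\,\rho(w'')\qquad(y\in V).$$

Since $p$ is a sum of iterated brackets of elements of $V$, we have $\delta(p)=p\otimes1+1\otimes p$.

Now prove (2) by induction on the length of $z$. It is clear for $z=1$. For $z=yw$,

$$\rho(ywp)=\sum r(yw'p)\,\rho(w'')+\sum r(yw')\,\rho(w''p).$$

The first sum vanishes because $r(Ip)=0$. By induction, the second is $\sum r(yw')\rho(w'')\rho(p)=\rho(yw)\rho(p)$. ∎

*Proof of Theorem A.* Lemma 3 gives $R_*(I^{qm+1})\subseteq I^{m+1}$. So Lemmas 2, 3 and 4 give

$$R_*F_*(x_1\cdots x_m)\equiv\rho\bigl(p_k(x_1)\cdots p_k(x_m)\bigr)=x_1\cdots x_m\pmod{I^{m+1}}.$$

Thus $(RF)_*$ is unitriangular with respect to word length on each finite-dimensional space $H_i(JZ)$, and so it is an isomorphism. The complex $JZ$ is simply connected and of finite type, so $RF$ is a 2-local equivalence by (W). Hence, at the prime $2$, the space $JZ\simeq\Omega\Sigma^{1+kd}Y$ is a homotopy retract of $JY\simeq\Omega\Sigma Y$. ∎

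## 5. Proof of Theorem B

Write $Z_k,F_k,R_k,\rho_k$ to show the dependence on $k$. Let $\varphi_k\colon T\to T$ be the algebra map with $\varphi_k(x)=p_k(x)$.

For $l>k$ we have $p_l(x)\equiv\alpha^{l-k}p_k(x)\pmod{T\alpha}$. Lemma 4 then gives $\rho_k(z\,p_l(x))=\rho_k(z\alpha^{l-k})\,x=0$. Together with Lemma 4 itself, this shows that

$$\rho_k\varphi_k=\mathrm{id},\qquad \rho_k\varphi_l(I)=0\quad\text{for }l>k.\tag{3}$$

Let $P$ be the weak product of the $JZ_k$, that is, the union of the finite products. It is simply connected and of finite type, since the connectivity of $Z_k$ tends to infinity. Define

$$\mathbf F\colon P\to JY,\quad(z_1,z_2,\dots)\mapsto F_1(z_1)F_2(z_2)\cdots,$$

and let $\mathbf R=(R_1,R_2,\dots)\colon JY\to P$. The map $\mathbf R$ lands in the weak product because $R_k$ is trivial on products of fewer than $2k+1$ points.

We claim that $(\mathbf{RF})_*$ is injective. If not, take a nonzero element $w$ of least degree in its kernel. Since $(\mathbf{RF})_*$ is a map of coalgebras and is injective in lower degrees, $w$ is primitive for the diagonal of $P$. A primitive class of a product is a sum of classes from the individual factors. Thus $w=\sum_lw_l$ with $w_l\in\widetilde H_*(JZ_l)$, and

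$$\sum_lR_{k*}F_{l*}(w_l)=0\qquad\text{for every }k.\tag{4}$$

Give a word of length $m$ the *weight* $m$ in $H_*(JY)$, and the weight $(2l+1)m$ in $H_*(JZ_l)$. By Lemmas 2 and 3, the maps $F_{l*}$ and $R_{k*}$ never lower weight. Their weight-preserving parts are $\varphi_l$ and $\rho_k$.

Let $N$ be the least weight occurring in $w$, and let $k$ be the least index such that weight $N$ occurs in $w_k$. By (3), the weight $N$ part of the left side of (4) is the weight $N$ part of $w_k$. This is nonzero, a contradiction.

By finite type, $(\mathbf{RF})_*$ is therefore an isomorphism. Localize at $2$, so that $\mathbf{RF}$ is an equivalence by (W). Let $\iota\colon C\to JY$ be the homotopy fibre of $\mathbf R$. The long exact homotopy sequence splits, so the map

$$C\times P\to JY,\qquad(c,z)\mapsto\iota(c)\,\mathbf F(z),$$

is an isomorphism on homotopy groups. It is therefore a homotopy equivalence. ∎

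## 6. Reduction to two-cell complexes

Let $X$ be one of the spaces $X_i$ of §1, with generators in degrees $a<b$. Its reduced integral homology groups are finitely generated $\mathbb Z_{(2)}$-modules. So they consist either of $\mathbb Z_{(2)}$ in degrees $a$ and $b$, or of one cyclic 2-group in degree $a=b-1$.

A simply connected space with such homology is the 2-localization of a complex $S^a\cup e^b$. To see this, take a minimal 2-local cell structure (the local form of [H, 4C.1]) and multiply the attaching map by an odd integer to make it integral.

We claim that in every case $\Sigma X\simeq(\Sigma X')_{(2)}$ for some $X'=S^a\cup e^b$.

- If $a\ge2$, then $H_1(X;\mathbb Z)=0$. The plus construction [H, 4.40] gives a homology equivalence from $X$ to a simply connected space. It becomes a homotopy equivalence after suspension, so the previous paragraph applies.
- If $a=1$, the previous paragraph gives $\Sigma X\simeq(S^2\cup_he^{b+1})_{(2)}$. When $b=2$, the map $h$ is a suspension. When $b>2$, choose a map $X\to K(\mathbb Z_{(2)},1)=S^1_{(2)}$ that is an isomorphism on integral $H_1$. Its suspension splits off the bottom cell of $\Sigma X$. So $h$ is 2-locally null, and we take $X'=S^1\vee S^b$.

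Moving the suspension coordinate to each smash factor in turn gives

$$\Sigma Y\simeq\bigl(\Sigma(X_1'\wedge\dots\wedge X_n')\bigr)_{(2)}.$$

Both theorems depend only on $\Sigma Y$ and $d$, so this completes their proofs.

**Remark.** Finite type is necessary. Let $X$ be the wedge of $S^4_{(2)}$ and the Moore space $M(\mathbb Z/2^\infty,2)$. Its reduced mod 2 homology has generators in degrees $3$ and $4$, so $d=7$. Rationally $\Sigma X$ is $S^5$ and $\Sigma^8X$ is $S^{12}$, so $\Omega\Sigma^8X$ is not a retract of $\Omega\Sigma X$.
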